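# A short proof of the Poisson-grid approximation theorem for semi-Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bladt, Minca and Peralta approximate a semi-Markov process by sampling it on a Poisson grid of rate $\gamma$ and replaying the samples on an independent grid. Their main theorem says that the state and duration converge almost surely in Skorokhod's $J_1$ topology. We observe that replaying displaces the potential jump times by exactly a Laplace random walk, scaled by a constant times $\gamma^{-1/2}$. The theorem follows in a few lines, on a general state space. The same identity gives a short proof of a stronger form of their second convergence theorem, on the unconditional approximation.

## 1. Setting and results

### The construction

Let $\mathcal J$ be a measurable space, for example a finite set. For time $r\ge0$ and duration $u\ge0$, let $\Lambda(r,u)(x,\cdot)$ be an intensity kernel: a signed measure of total mass zero that is nonnegative off $\{x\}$. Assume that the jump rates $-\Lambda(r,u)(x,\{x\})$ are bounded by some $\gamma_0\in(0,\infty)$, so that
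$$H(r,u)=I+\Lambda(r,u)/\gamma_0$$
is a probability kernel. As is implicit in [1], $\Lambda$ is jointly measurable and the diagonal of $\mathcal J^2$ is measurable, so that a change of state is an event.

A *clock* is a sequence $t=(t_k)$ with $0=t_0<t_1<\cdots\to\infty$. For a sequence of states $\zeta=(\zeta_k)_{k\ge0}$, let $m(k)$ be the largest $j\in\{1,\dots,k\}$ with $\zeta_j\ne\zeta_{j-1}$, or $0$ if there is none. We use clocks in two ways.

* To **draw** $\zeta$ with $t$, start from $\zeta_0=x$ and, given $\zeta_0,\dots,\zeta_k$, sample $\zeta_{k+1}$ from
$$H(t_{k+1},\,t_{k+1}-t_{m(k)})(\zeta_k,\cdot).\tag{1}$$
* To **display** $\zeta$ at $t$, form the state–duration path
$$Y[\zeta,t](r)=(\zeta_k,\;r-t_{m(k)}),\qquad t_k\le r<t_{k+1}.$$

Let $T$ be the clock of arrival times of a Poisson process $\Gamma_0$ of rate $\gamma_0$, and draw $\zeta$ with $T$. The semi-Markov process constructed by uniformization in [1, §2.2 and §5] is
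$$(Z,U)=Y[\zeta,T].$$

For $\gamma\ge\gamma_0$, add to $\Gamma_0$ an independent Poisson process of rate $\gamma-\gamma_0$. This gives a Poisson process $\Gamma$ of rate $\gamma$, with clock $\chi$. Let $\widehat\Gamma$ be a further independent Poisson process of rate $\gamma$, with clock $\theta$. The approximation of [1] is
$$\widehat Z(r)=Z(\chi_{\widehat\Gamma(r)}).$$
Its duration $\widehat U(r)$ is the time since its last jump, or $r$ if it has not yet jumped.

Put $\rho((x,u),(x',u'))=\max\{\mathbf 1_{x\ne x'},\,|u-u'|\wedge1\}$. For paths $y,y'$ put
$$d(y',y)=\inf_\lambda\ \max\Big\{\sup_{r\ge0}|\lambda(r)-r|,\ \sum_{j\ge1}2^{-j}\sup_{r\le j}\rho\big(y'(\lambda(r)),y(r)\big)\Big\},$$
where $\lambda$ ranges over the increasing homeomorphisms of $[0,\infty)$. Convergence in $J_1$, with the discrete metric on $\mathcal J$, means $d\to0$. This is the criterion used in [1, Appendix A].

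### The main theorem

**Theorem 1** ([1, Theorem 3.2 and §5]). *Almost surely, $(\widehat Z,\widehat U)\to(Z,U)$ in $J_1$ as $\gamma\to\infty$ through the integers, or through any sequence with $\sum_\gamma e^{-c\sqrt\gamma}<\infty$ for all $c>0$. The dependence between the grids for different $\gamma$ is arbitrary.*

The paper [1] does not specify this dependence, and it applies the Borel–Cantelli lemma to bounds of order $\gamma^{-q}$. Theorem 1 includes every sequence for which such bounds are summable. For nested grids, $\gamma$ may also run through all real values (§4).

### Previous proofs

The scheme is due to Bladt and Peralta [2] for Markov processes, and to Bladt, Minca and Peralta [1] for semi-Markov processes. Theirs are the only proofs I know. Both align the first $\lfloor\gamma^{1+\varepsilon}\rfloor$ points of the fine grids $\chi$ and $\theta$. This needs a uniform estimate over a growing number of points [2, Lemma 1]. That estimate uses Doob's inequality at order $2\lfloor\log\gamma\rfloor$ and a bound on Erlang central moments [6, Lemma A.1]. One must then show that the aligned stretch exhausts the half-line.

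For Lipschitz intensities, [1, Theorems 4.1 and 5.1] compare the transition probabilities with those obtained by replacing $\chi_\ell$ by $\ell/\gamma$, with error $(\log\gamma)\gamma^{-1/2+\varepsilon/2}$. That proof uses the same grid estimate, a two-case induction on a matrix recursion, a Poisson truncation, and a separate translation from matrices to kernels.

### What is new

The fine grids need not be aligned. The process can jump only at the times $T_k$, which do not depend on $\gamma$, and the displacement of these times has an exact law. This removes the maximal inequality, the Erlang moment bounds, the cutoff $\gamma^{1+\varepsilon}$ and the exhaustion argument. Section 2 is the entire proof of Theorem 1.

The same law also replaces the matrix induction. Theorem 2 in §3 implies Theorems 4.1 and 5.1 of [1]. It controls whole paths, gives the rate $\gamma^{-1/2}$ in every moment, and also bounds the distance to the true process.

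The stability of the Laplace law under geometric summation is classical [5], as is the joint law of two exponential sums of the same geometric length [3]. We prove what we need. The piecewise linear time change is that of [1, 2], with different knots. No result of [1, 2, 6] is used.

## 2. Proof of Theorem 1

Mark the points of $\Gamma$ that belong to $\Gamma_0$. Let $N_k$ be the index of the $k$th marked point, with $N_0=0$, and write
$$T_k=\chi_{N_k},\qquad \widehat T_k=\theta_{N_k}.$$
We have $Z(\chi_\ell)=\zeta_k$ for $N_k\le\ell<N_{k+1}$, so
$$(\widehat Z,\widehat U)=Y[\zeta,\widehat T].\tag{2}$$

Put $p=\gamma_0/\gamma$. The colouring theorem [4, §5.1] says that marking the points of a rate-$\gamma$ Poisson process independently with probability $p$ splits it into independent Poisson processes of rates $\gamma_0$ and $\gamma-\gamma_0$. Hence our marks are independent Bernoulli($p$) variables, independent of $\chi$. So $N$, $\chi$ and $\theta$ are independent, and $N$ has independent geometric increments.

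**Lemma 1.** *For every $\gamma\ge\gamma_0$,*
$$\widehat T_k-T_k=\frac{L_1+\dots+L_k}{\sqrt{\gamma_0\gamma}},\qquad k\ge1,$$
*where the $L_k=L_k^{(\gamma)}$ are independent with density $\frac12e^{-|y|}$.*

*Proof.* The sequence $\theta_\ell-\chi_\ell$ is a random walk. Each step is a difference of two independent exponentials of rate $\gamma$, with characteristic function $\varphi(\xi)=(1+\xi^2/\gamma^2)^{-1}$. Sampling this walk along the independent random walk $N$ gives the random walk $\widehat T_k-T_k$, whose steps have characteristic function
$$\sum_{j\ge1}p(1-p)^{j-1}\varphi(\xi)^j=\frac{p}{\varphi(\xi)^{-1}-1+p}=\frac1{1+\xi^2/(\gamma_0\gamma)}.$$
This is the characteristic function of a standard Laplace variable divided by $\sqrt{\gamma_0\gamma}$. ∎

For clocks $t,t'$, write $\delta_n(t,t')=\max_{k\le n}|t_k-t'_k|$.

**Lemma 2.** *For all $\zeta$, all clocks $t,t'$ and all $n$,*
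$$d\big(Y[\zeta,t'],Y[\zeta,t]\big)\le2\delta_n(t,t')+2^{1-t_n}.$$

*Proof.* Let $\lambda(t_k)=t'_k$ for $k\le n$. Interpolate linearly, and continue with slope one after $t_n$. Then $|\lambda(r)-r|\le\delta_n$ for all $r$.

If $r\le t_n$ and $t_k\le r<t_{k+1}$, then $t'_k\le\lambda(r)<t'_{k+1}$. So both states are $\zeta_k$, and the durations differ by
$$\big|(\lambda(r)-t'_{m(k)})-(r-t_{m(k)})\big|\le2\delta_n.$$
The terms with $j>t_n$ in the definition of $d$ add up to at most $2^{1-t_n}$. ∎

*Proof of Theorem 1.* For each $k$ and each $c>0$,
$$\mathbb P\big(|L_k^{(\gamma)}|/\sqrt{\gamma_0\gamma}>c\big)=e^{-c\sqrt{\gamma_0\gamma}},$$
which is summable in $\gamma$. By Borel–Cantelli and Lemma 1, almost surely $\widehat T_k\to T_k$ for every $k$. By (2) and Lemma 2,
$$\limsup_{\gamma\to\infty}d\big((\widehat Z,\widehat U),(Z,U)\big)\le2^{1-T_n}\quad\text{for every }n.$$
Let $n\to\infty$. ∎

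## 3. The unconditional approximation

Write $\|\nu\|_{\mathrm{TV}}$ for the total mass of $|\nu|$. In this section we assume the Lipschitz condition of [1]:
$$\sup_x\|\Lambda(r,u)(x,\cdot)-\Lambda(r',u')(x,\cdot)\|_{\mathrm{TV}}\le K\big(|r-r'|+|u-u'|\big).\tag{3}$$

Fix a horizon $s\ge0$. Given a clock $g$, draw a sequence $\eta$ from $x$ with $g$, independently of $\theta$, using $I+\Lambda/\gamma$ in place of $H$ in (1). Let $\mu_x^g$ be the law of $Y[\eta,\theta]$ on $[0,s]$. We compare three laws:

* $\mu_x$, the law of $(Z,U)$ on $[0,s]$;
* $\widehat\mu_x=\mu_x^\chi$, the *grid-conditional* approximation of [1];
* $\widetilde\mu_x=\mu_x^g$ with $g_\ell=\ell/\gamma$, the *unconditional* approximation of [1].

**Theorem 2.** *There is a $\Gamma$-measurable random variable $R_\gamma$ that bounds, for all $x$, the total variation distance between any two of $\mu_x,\widehat\mu_x,\widetilde\mu_x$, and satisfies*
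$$\mathbb E R_\gamma^a\le C(a,s,K,\gamma_0)\,\gamma^{-a/2}\qquad\text{for every }a\ge1.$$
*In particular, for all $q,\varepsilon>0$,*
$$\mathbb P\big(R_\gamma>\gamma^{-1/2+\varepsilon/2}\big)=o(\gamma^{-q}).\tag{4}$$

*Proof.* **Step 1: the three laws differ only in the drawing clock.** For fixed clocks $t,t'$, let $\nu_x(t;t')$ be the law on $[0,s]$ of the path drawn from $x$ with $t$, as in (1), and displayed at $t'$. Let $\mathbb E'$ denote integration over $(N,\theta)$ with $\chi$ held fixed.

Since
$$I+\Lambda/\gamma=(1-p)I+pH,$$
we can generate $\eta$ by marking each step independently with probability $p$, using $H$ at marked steps, and staying put at the others. Given the marked indices $N$, the sequence $(\eta_{N_k})$ is then drawn by (1) with the clock $(g_{N_k})$, and it is displayed at $\widehat T$. Thus $\mu_x^g=\mathbb E'\nu_x((g_{N_k});\widehat T)$. With $\overline T_k=N_k/\gamma$, we get
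$$\widehat\mu_x=\mathbb E'\nu_x(T;\widehat T),\qquad \widetilde\mu_x=\mathbb E'\nu_x(\overline T;\widehat T),\qquad \mu_x=\mathbb E'\nu_x(\widehat T;\widehat T).\tag{5}$$
The last identity holds because $\widehat T$ is a function of $(N,\theta)$ and has the same law as $T$. The first, together with (2), also confirms that $\widehat\mu_x$ is the conditional law of $(\widehat Z,\widehat U)$ on $[0,s]$ given $\Gamma$.

**Step 2: changing the drawing clock.** By (3), for every history, each of the first $n$ kernels (1) for clocks $t$ and $t'$ differs by at most $3K\delta_n(t,t')/\gamma_0$ in total variation. Replace these kernels one at a time. Probability kernels contract total variation, so the two laws of $(\zeta_0,\dots,\zeta_n)$ differ by at most $3Kn\,\delta_n(t,t')/\gamma_0$.

The path displayed at $\widehat T$ uses only $\zeta_0,\dots,\zeta_M$ on $[0,s]$, where $M=\max\{k:\widehat T_k\le s\}$ is Poisson with mean $\gamma_0s$. The quantity
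$$D_n=\delta_n(T,\overline T)+\delta_n(\widehat T,\overline T)$$
bounds $\delta_n$ for any two of $T,\overline T,\widehat T$. By (5), we may therefore take
$$R_\gamma=\frac{3K}{\gamma_0}\,\mathbb E'[MD_M].$$

**Step 3: moments.** We have $\overline T_k-T_k=\mathbb E[\widehat T_k-T_k\mid N,\chi]$, and the two summands of $D_n$ have the same law. Jensen's inequality and Lemma 1 give
$$\|D_n\|_{L^{2a}}\le2\|\delta_n(T,\widehat T)\|_{L^{2a}}\le\frac{2n\|L_1\|_{L^{2a}}}{\sqrt{\gamma_0\gamma}}.$$
By Jensen and Cauchy–Schwarz,
$$\mathbb ER_\gamma^a\le\Big(\frac{3K}{\gamma_0}\Big)^a\sum_{n\ge1}n^a\,\mathbb E\big[D_n^a\mathbf 1_{M=n}\big]\le\Big(\frac{6K\|L_1\|_{L^{2a}}}{\gamma_0^{3/2}\gamma^{1/2}}\Big)^a\sum_{n\ge1}n^{2a}\,\mathbb P(M=n)^{1/2}.$$
The last series converges and does not depend on $\gamma$. Markov's inequality with $a>\max\{1,2q/\varepsilon\}$ gives (4). ∎

**Deduction of Theorems 4.1 and 5.1 of [1].** Those theorems split each time-$s$ marginal into an atom $p^{\mathrm a}(s;x,\cdot)$ at duration $s$ and a density $p^{\mathrm c}(s,u;x,\cdot)$ in the duration $u<s$. They assert that, for fixed $0\le v\le s$, each of
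$$\sup_x\|(\widehat p^{\,\mathrm a}-\widetilde p^{\,\mathrm a})(s;x,\cdot)\|_{\mathrm{TV}},\qquad \sup_x\int_0^v\|(\widehat p^{\,\mathrm c}-\widetilde p^{\,\mathrm c})(s,u;x,\cdot)\|_{\mathrm{TV}}\,du$$
exceeds $(s+1)\,\alpha(q,\varepsilon)(\log\gamma)\gamma^{-1/2+\varepsilon/2}$ with probability $o(\gamma^{-q})$. The inequality inside the probability is misprinted in those statements; this is the version proved in [1, Appendices B and C].

For each $x$, both expressions are the variation of the difference of the time-$s$ marginals of $\widehat\mu_x$ and $\widetilde\mu_x$, restricted to a set of durations. This holds on a general $\mathcal J$ too: the $p^{\mathrm c}$ are defined as countable linear combinations of measures not depending on $u$, so they have jointly measurable densities with respect to one measure. Both expressions are therefore at most $R_\gamma$, and (4) gives both theorems with $\alpha=1$.

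## 4. Two complements to Theorem 1

### Real values of $\gamma$

Some relation between the grids is needed here. If the processes $\widehat\Gamma^{(\gamma)}$ are independent for rational $\gamma$, then almost surely $\widehat\Gamma^{(\gamma)}(1)=0$ for arbitrarily large $\gamma$. Convergence then fails whenever $Z$ jumps before time $1$.

Suppose instead that the grids are nested, as in the superposition construction of [2], so that $\Gamma^{(\gamma)}(r)$ and $\widehat\Gamma^{(\gamma)}(r)$ are nondecreasing in $\gamma$. *Then Theorem 1 holds as $\gamma\to\infty$ through the reals.*

Indeed, a Poisson variable of mean $b$ has fourth central moment $3b^2+b$. Borel–Cantelli therefore gives, almost surely,
$$\Gamma^{(\gamma)}(r)/\gamma\to r,\qquad \widehat\Gamma^{(\gamma)}(r)/\gamma\to r$$
along integer $\gamma$, for all rational $r\ge0$. Monotonicity extends this to real $\gamma$ and all $r\geq0$. Now $N_k=\Gamma^{(\gamma)}(T_k)$. If $0\le r<T_k<r'$, then eventually $\widehat\Gamma^{(\gamma)}(r)<N_k\le\widehat\Gamma^{(\gamma)}(r')$, which means $r<\widehat T_k\le r'$. So $\widehat T_k\to T_k$, and Lemma 2 finishes the proof as before.

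### The pathwise rate

Write $d_\gamma=d((\widehat Z,\widehat U),(Z,U))$. *For every $q>0$ there is $C=C(q,\gamma_0)$ such that*
$$\mathbb P\big(d_\gamma>C(\log\gamma)\gamma^{-1/2}\big)=o(\gamma^{-q}).$$
This removes the factor $\gamma^{\varepsilon/2}$ from the $J_1$ rate obtained by the method of [1, 2].

To prove it, note that $\mathbb Ee^{|L_1|/2}=2$ and $\mathbb E2^{-T_n}=\kappa^n$, where $\kappa=\gamma_0/(\gamma_0+\log2)<1$. By Markov's inequality,
$$\mathbb P\Big(\sum_{k\le n}|L_k|>4n\Big)\le(2e^{-2})^n,\qquad \mathbb P\big(2^{-T_n}>\gamma^{-1/2}\big)\le\gamma^{1/2}\kappa^n.$$
Both bounds are $o(\gamma^{-q})$ for $n=\lceil A\log\gamma\rceil$ with $A=A(q,\gamma_0)$ large. Outside these two events, Lemmas 1 and 2 give $d_\gamma\le8n/\sqrt{\gamma_0\gamma}+2/\sqrt\gamma$, as required.

The exponent $1/2$ is optimal. Suppose the jump rate is identically $\gamma_0$, so that the first jumps of $Z$ and $\widehat Z$ occur at $T_1$ and $\widehat T_1$. A time change either maps $T_1$ to $\widehat T_1$ or produces unequal states at some $r\le T_1$. Hence
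$$d_\gamma\ge\min\big\{|L_1|/\sqrt{\gamma_0\gamma},\ 2^{-T_1}\big\}.$$
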